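\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\A{\mathbf{A}}
\newcommand\1{\mathbf{1}}
\newcommand\wh{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Lower-order terms on discrete cubes]{Lower-order terms for additive energies and the Hausdorff--Young inequality on discrete cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

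\begin{abstract}
Let $t_{m,n}$ be the best exponent in the bound $E_m(A)\leq|A|^{t_{m,n}}$ for the $m$-fold additive energy of sets $A\subset\{0,\ldots,n-1\}^d$. Shao and Sun proved that $2m-1-t_{m,n}\sim\log C_m/\log n$, with an explicit constant $C_m$. We show that
$$
 t_{m,n}=2m-1-\frac{\log C_m}{\log n-\frac12\log\log\log n+\frac12\log\frac{\pi e}{4}+o(1)}.
$$
This is the case $r=2m$ of a more precise formula, valid for every real $r>2$, for the largest $q$ such that $\|\wh f\|_{L^r}\leq\|f\|_{\ell^q}$ whenever $f$ is supported on $n$ integers. Using non-even $r$, we also prove that the lower bound of Beker, Crmari\'c and Kova\v{c} for Gowers norms on discrete cubes is asymptotically sharp.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a finite nonempty subset of an abelian group and let $m\geq2$. The $m$-fold additive energy $E_m(A)$ counts the solutions of
$$
 a_1+\cdots+a_m=a_{m+1}+\cdots+a_{2m},\qquad a_i\in A.
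$$
It never exceeds $|A|^{2m-1}$, and inside a discrete cube this exponent can be lowered by an amount independent of the dimension. Write $t_{m,n}$ for the smallest $t$ such that $E_m(A)\leq|A|^t$ for all $d\geq1$ and all $A\subset\{0,\ldots,n-1\}^d$.

The value $t_{m,2}=\log_2\binom{2m}{m}$ is known from the work of Kane and Tao \cite{KT}, de Dios Pont, Greenfeld, Ivanisvili and Madrid \cite{DGIM}, and Kova\v{c} \cite{Ko}. For large $n$, Shao \cite{Sh} showed that $3-t_{2,n}$ has order $1/\log n$ and conjectured its asymptotic value. Long \cite{Lo} gave explicit sets attaining the conjectured value. Shao and Sun \cite{SS} then proved, for every fixed $m$, that
\begin{equation}\label{eq:SS}
 t_{m,n}=2m-1-(1+o(1))\frac{\log C_m}{\log n},
 \qquad C_m=\frac{(2m-1)^{m-1/2}}{(2m)^{m-1}}.
\end{equation}
Their proof gives no rate for the term $o(1)$. We find the next two terms of the expansion.

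\begin{corollary}\label{cor:energy}
Fix an integer $m\geq2$. As $n\to\infty$,
$$
 t_{m,n}=2m-1-\frac{\log C_m}{\log n-\frac12\log\log\log n+\frac12\log\frac{\pi e}{4}+O\big(\frac{\log\log\log n}{\log\log n}\big)}.
$$
\end{corollary}

Like \eqref{eq:SS}, this comes from a Fourier inequality in one dimension. Put $e(y)=\exp(2\pi iy)$ and $\T=\R/\Z$. For $f:\Z\to\C$ and $F:\R\to\C$ let
$$
 \wh f(\theta)=\sum_{x\in\Z}f(x)e(-x\theta),\qquad
 \wh F(\xi)=\int_\R F(x)e(-x\xi)\,dx.
$$
For a real number $r>2$ and $n\geq2$, let $Q_r(n)$ be the largest $q$ such that
\begin{equation}\label{eq:threshold}
 \|\wh f\|_{L^r(\T)}\leq\|f\|_{\ell^q(\Z)}
\end{equation}
for all $f$ with $|\supp f|\leq n$. Set
$$
 p=\frac r{r-1},\qquad B_r=\frac{(r-1)^{(r-1)/2}}{r^{r/2-1}}>1,
$$
so that $B_{2m}=C_m$. The theorem of Babenko \cite{Ba} and Beckner \cite{Be} states that
\begin{equation}\label{eq:beckner}
 \|\wh F\|_{L^r(\R)}\leq B_r^{-1/r}\|F\|_{L^p(\R)},
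\end{equation}
and Gaussians give equality. Finally, define
$$
 \tau(R)=\sqrt{\frac2\pi}\int_R^\infty e^{-x^2/2}\,dx,\qquad
 \kappa=\sqrt{\frac{\pi e}2},\qquad
 \lambda_r(n)=\min_{1\leq R\leq n}\frac{\log B_r+\tau(R)}{\log(\kappa n/R)}.
$$
We check in Lemma \ref{lem:M} that
\begin{equation}\label{eq:expansion}
 \frac{\log B_r}{\lambda_r(n)}=\log n-\frac12\log\log\log n+\frac12\log\frac{\pi e}4
 +O\Big(\frac{\log\log\log n}{\log\log n}\Big).
\end{equation}

\begin{theorem}\label{thm:main}
Fix a real number $r>2$. Then
$$
 r\Big(\frac1p-\frac1{Q_r(n)}\Big)=\lambda_r(n)+O\big((\log n)^{-3+2/r}\big).
$$
In fact there is $K=K(r)>0$ such that the following hold for all large $n$, with $q$ determined from $\lambda$ by $1/q=1/p-\lambda/r$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\lambda=\lambda_r(n)-K(\log n)^{-3+2/r}$, then \eqref{eq:threshold} holds for every $f:\Z\to\C$ with $|\supp f|\leq n$.
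\item If $\lambda=\lambda_r(n)+K(\log n)^{-3+2/r}$, then \eqref{eq:threshold} fails for some nonnegative $f$ supported on $\{0,\ldots,n-1\}$.
\end{enumerate}
\end{theorem}

The main theorem of Shao and Sun \cite[Theorem 1.2]{SS} is this formula for even integers $r$, with error term $o(1/\log n)$. When $r$ is not an even integer, even the leading term appears to be new. In that case one cannot replace $f$ by $|f|$ or by its symmetric rearrangement, as is done in \cite{SS}.

\subsection{Other inequalities on the integers and on discrete cubes}

The binary cube has been treated for all $r$ by Crmari\'c, Kova\v{c} and Shiraki \cite{CKS}. At the other extreme, our proof shows that the Euclidean constant governs every function on $\Z$ that has no large value, whatever its support.

\begin{theorem}\label{thm:flat}
For every $r>2$ there is $c>0$ such that every finitely supported $f:\Z\to\C$ with $\|f\|_{\ell^p}=1$ satisfies
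$$
 \|\wh f\|_{L^r(\T)}\leq B_r^{-1/r}+O\big(\|f\|_{\ell^\infty}^c\big).
$$
\end{theorem}

For even $r$ this follows by rearrangement from \cite[Proposition 3.3]{SS}. Wang \cite{Wa} recently proved a result in the same spirit for the entropy of a sum.

Beker, Crmari\'c and Kova\v{c} \cite{BCK} studied the smallest exponent $s_{k,n}$ such that $\|\1_A\|_{U^k}^{2^k}\leq|A|^{s_{k,n}}$ for all $d$ and all $A\subset\{0,\ldots,n-1\}^d$. Here $U^k$ is the Gowers norm, taken with respect to counting measure. With $\Gamma_k=2^{-k}(k+1)^{(k+1)/2}$, they proved
$$
 k+1-(1+o(1))\frac{\log\Gamma_k}{\log n}\leq s_{k,n}\leq k+1-\frac c{\log n},
$$
and suggested that the lower bound may be optimal. Kova\v{c} and Rogers \cite{KR} extended these two bounds to a wider family of functionals, and \eqref{eq:SS} settles the case $k=2$. Theorem \ref{thm:main} with $r=k+1$ and $r=2+2/k$ allows us to pass from $k$ to $k+1$.

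\begin{corollary}\label{cor:gowers}
Fix an integer $k\geq2$. As $n\to\infty$,
$$
 s_{k,n}=k+1-\frac{\log\Gamma_k}{\log n-\frac12\log\log\log n+O(1)}.
$$
\end{corollary}

\subsection{Proof outline and structure of the paper}

The formula for $\lambda_r(n)$ describes a function whose $p$th power is a normal density, cut off at $R$ standard deviations and stretched over an interval of length $n$. The cutoff costs $\tau(R)$ in \eqref{eq:beckner}. The gain in passing from the $L^p$ norm to the $L^q$ norm is proportional to the entropy of the density, which is about $\log(\kappa n/R)$. The best choice is $R\sim\sqrt{2\log\log n}$, and this produces the triple logarithm.

Section \ref{sec:tools} collects the results that we quote. In Section \ref{sec:real} we show that, up to a small error, no function on $\R$ does better than a truncated Gaussian. The main input is Christ's stability theorem \cite{Ch}.

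Section \ref{sec:comparison} transfers this bound to $\Z$. As in \cite{SS} we use step functions, but we form them along progressions of an arbitrary common difference $h$. The error measures how far $f$ is from being $h$-periodic. We then show that a weak bound for this error along a long progression improves itself to a very strong one.

Section \ref{sec:compactness} supplies the weak bound and proves Theorem \ref{thm:flat}. It combines concentration compactness in the style of Lions \cite{Li} with an almost-periodicity lemma of the kind studied by Croot and Sisask \cite{CS}. The use of the Balog--Szemer\'edi--Gowers theorem and of progressions for Hausdorff--Young near-extremizers goes back to \cite{Ch}.

Section \ref{sec:proof} proves Theorem \ref{thm:main} and the corollaries. The separation there of a point mass from a flat function follows \cite{SS}. We do not obtain an explicit $c$ in Theorem \ref{thm:flat}, or an explicit threshold for $n$.

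\subsection*{AI assistance}
The arguments and the text of this paper were produced by an AI system.

\subsection*{Notation}
The exponent $r>2$ is fixed, and implied constants may depend on it. We put $\A=B_r^{-1/r}$ and note that $r/p=r-1$ and $3-2/r=1+2/p$. Whenever $\lambda>0$ is given, $q$ is defined by $1/q=1/p-\lambda/r$. Functions on $\Z$ are finitely supported. The symbol $\|\cdot\|_s$ denotes the norm of $\ell^s(\Z)$, $L^s(\T)$ or $L^s(\R)$, according to the domain, and $s'$ is the conjugate exponent. We write $\sinc\xi=\sin(\pi\xi)/(\pi\xi)$.

\section{Hausdorff--Young inequalities and additive tools}\label{sec:tools}

\subsection{Hausdorff--Young inequalities}

For $1\leq s\leq2$ we have $\|\wh f\|_{s'}\leq\|f\|_s$ on $\Z$. The same holds on $\Z/h\Z$ if its dual carries the uniform probability measure. Real interpolation shows that the Fourier transform maps the Lorentz space $\ell^{p,r}$ to $L^r(\T)$; see \cite[Chapter V]{SW}. Equivalently,
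\begin{equation}\label{eq:lorentz}
 \|\wh f\|_r^r\ll\sum_{k\in\Z}\big\|f\1_{\{2^k\leq|f|<2^{k+1}\}}\big\|_p^r.
\end{equation}

A \emph{Gaussian} is a function $c\exp(-ax^2+vx)$ with $a>0$ and $c,v\in\C$. Gaussians give equality in \eqref{eq:beckner} and form a closed subset of $L^p(\R)$. Let $\dist(F)$ be the $L^p$ distance from $F$ to this set.

\begin{theorem}[Christ {\cite[Theorem 1.1]{Ch}}]\label{thm:christ}
There is $c>0$ such that every nonzero $F\in L^p(\R)$ satisfies
$$
 \|\wh F\|_r\leq\Big(\A-c\,\frac{\dist(F)^2}{\|F\|_p^2}\Big)\|F\|_p.
$$
\end{theorem}

\subsection{Norm inequalities}

If $|\supp f|\leq n$, then H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \|f\|_q\leq\|f\|_p\leq n^{\lambda/r}\|f\|_q.
\end{equation}
If $\|f\|_p=\|g\|_p=1$, then the uniform convexity inequality of Ball, Carlen and Lieb \cite{BCL} gives
\begin{equation}\label{eq:convex}
 (p-1)\Big\|\frac{f-g}2\Big\|_p^2\leq1-\Big\|\frac{f+g}2\Big\|_p^2.
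\end{equation}
For $a,b\in\C$ we use the following consequences of convexity and Taylor's theorem:
\begin{gather}
 0\leq|a+b|^r-|a|^r-r|a|^{r-2}\re(\bar ab)\ll|a|^{r-2}|b|^2+|b|^r,\label{eq:taylor}\\
 \big||a|^{r-2}a-|b|^{r-2}b\big|\ll(|a|+|b|)^{r-2}|a-b|,\label{eq:lipschitz}\\
 \big||a+b|^r-|a|^r-|b|^r\big|\ll|ab|(|a|+|b|)^{r-2}.\label{eq:cross}
\end{gather}

\subsection{Sets of small doubling}

Part (a) below is the Balog--Szemer\'edi--Gowers theorem and part (b) is due to Ruzsa \cite{Ru}. Both can be found in \cite[Chapters 2 and 5]{TV}.

\begin{theorem}\label{thm:additive}
Let $S\subset\Z$ be finite and nonempty, and let $K\geq1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $E_2(S)\geq|S|^3/K$, then some $D\subset S$ has $|D|\gg_K|S|$ and $|D+D|\ll_K|D|$.
\item If $|S+S|\leq K|S|$, then $2S-2S$ contains a proper generalized arithmetic progression of rank $O_K(1)$ and size $\gg_K|S|$.
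\end{enumerate}
\end{theorem}

\subsection{Near-extremizers on \texorpdfstring{$\Z$}{Z}}

Charalambides and Christ \cite[Theorem 1.3]{CC} proved that for every $\eps>0$ there is $\delta>0$ with the following property. If $\|f\|_p=1$ and $\|\wh f\|_r\geq1-\delta$, then $\|f\1_{\Z\setminus\{z\}}\|_p<\eps$ for some $z\in\Z$. We use this to extend \cite[Lemma 2.2]{SS} to real $r$.

\begin{lemma}\label{lem:point}
There is $\delta>0$ such that the following holds whenever $0<\lambda\leq\delta$ and $n^\lambda\leq2B_r$. If $|\supp f|\leq n$, $\|f\|_p=1$ and $\|\wh f\|_r\geq1-\delta$, then $\|\wh f\|_r\leq\|f\|_q$.
\end{lemma}

\begin{proof}
After translating $f$ and multiplying it by a constant, we have $f=\1_{\{0\}}+g$, where $g(0)=0$ and $y=\|g\|_p$ is as small as we please. Since $\int_\T\wh g=0$, \eqref{eq:taylor} gives
$$
 \|\wh f\|_r^r\leq1+O\big(\|\wh g\|_2^2+\|\wh g\|_r^r\big)\leq1+O(y^2).
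$$
On the other hand $\|f\|_q^r\geq1+\|g\|_q^q$, and $\|g\|_q^q\gg y^q$ by \eqref{eq:holder}. For small $\delta$ we have $q\leq(p+2)/2<2$, and the lemma follows.
\end{proof}

\section{Functions on \texorpdfstring{$\R$}{R} with support of finite measure}\label{sec:real}

The choice of the cutoff is recorded by the functions
$$
 M(\lambda)=\sup_{R\geq1}\big(\lambda\log(\kappa/R)-\tau(R)\big),\qquad
 \Psi_n(\lambda)=\lambda\log n+M(\lambda).
$$

\begin{lemma}\label{lem:M}
For small $\lambda>0$ the supremum is attained at the unique $R=R_\lambda\geq1$ with $\sqrt{2/\pi}\,Re^{-R^2/2}=\lambda$. We have $R_\lambda^2\sim2\log(1/\lambda)$, $\tau(R_\lambda)\leq\lambda$, and
\begin{equation}\label{eq:M}
 \frac{M(\lambda)}\lambda=\frac12\log\frac{\pi e}{4\log(1/\lambda)}
 +O\Big(\frac{\log\log(1/\lambda)}{\log(1/\lambda)}\Big).
\end{equation}
For large $n$ we have $\Psi_n(\lambda_r(n))=\log B_r$, formula \eqref{eq:expansion} holds, and
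\begin{equation}\label{eq:slope}
 \Psi_n(\lambda_2)-\Psi_n(\lambda_1)\geq\tfrac12(\lambda_2-\lambda_1)\log n
 \qquad\big(\tfrac12\lambda_r(n)\leq\lambda_1\leq\lambda_2\leq2\lambda_r(n)\big).
\end{equation}
\end{lemma}

\begin{proof}
The derivative in $R$ has the sign of $\sqrt{2/\pi}\,Re^{-R^2/2}-\lambda$, which decreases on $[1,\infty)$. This identifies $R_\lambda$ and gives $R_\lambda^2=2\log(1/\lambda)+O(\log\log(1/\lambda))$. The bound $\tau(R)\leq\sqrt{2/\pi}\,e^{-R^2/2}/R$ gives $\tau(R_\lambda)\leq\lambda/R_\lambda^2$, and \eqref{eq:M} follows.

Let $\lambda=\lambda_r(n)$. By definition, $\lambda\asymp1/\log n$ and
$$
 \max_{1\leq R\leq n}\big(\lambda\log(\kappa n/R)-\tau(R)\big)=\log B_r.
$$
Since $R_\lambda\leq n$, the left side is $\Psi_n(\lambda)$. Dividing by $\lambda$ and using \eqref{eq:M} gives \eqref{eq:expansion}. Finally, testing $M(\lambda_2)$ at $R_{\lambda_1}\leq\sqrt n$ shows that the left side of \eqref{eq:slope} is at least $(\lambda_2-\lambda_1)\log(\kappa n/R_{\lambda_1})$.
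\end{proof}

Let $G$ be a Gaussian with $\|G\|_p=1$, let $S\subset\R$ be measurable, and put
$$
 U=G\1_{\R\setminus S},\qquad\mu=\|U\|_p^p.
$$
The function $t\mapsto\A^r\|G+tU\|_p^r-\|\wh G+t\wh U\|_r^r$ is nonnegative and vanishes at $t=0$. Its derivative there is therefore zero, which means that
\begin{equation}\label{eq:EL}
 \re\int_\R|\wh G|^{r-2}\,\overline{\wh G}\,\wh U=\A^r\mu.
\end{equation}

Theorem \ref{thm:christ} alone shows that a function close to $G$ and vanishing off $S$ loses a multiple of $\mu^{2/p}$ in \eqref{eq:beckner}. The true loss is $\mu$. To see this, we restore the missing tail before applying the theorem.

\begin{lemma}\label{lem:tail}
With $G,S,\mu$ as above, let $F\in L^p(\R)$ vanish outside $S$. Suppose that $\delta=\|F-G\|_p$ satisfies $\delta\leq1/2$ and $\delta\leq2\dist(F)$. Then, for some $c=c(r)>0$,
$$
 r\log\frac{\|\wh F\|_r}{\A\|F\|_p}\leq-\mu-c\delta^2+O(\mu^{2/p}).
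$$
\end{lemma}

\begin{proof}
Put $F_1=F+U$ and $\delta_1=\dist(F_1)$. We have $\mu^{1/p}\leq\delta$, and both $\|F\|_p$ and $\|F_1\|_p$ lie in $[1-\delta,1+\delta]$. Since $\|F_1\|_p^p=\|F\|_p^p+\mu$, Theorem \ref{thm:christ} gives
$$
 \|\wh F_1\|_r^r\leq\A^r\|F_1\|_p^r-c_1\delta_1^2
 =\A^r\big(\|F\|_p^r+(r-1)\mu\big)-c_1\delta_1^2+O(\delta\mu)
$$
for some $c_1>0$. In the other direction, \eqref{eq:taylor} gives
$$
 \|\wh F_1\|_r^r\geq\|\wh F\|_r^r+r\re\int_\R|\wh F|^{r-2}\,\overline{\wh F}\,\wh U.
$$
By \eqref{eq:lipschitz}, H\"older's inequality and \eqref{eq:beckner}, replacing $F$ by $G$ changes the last integral by $O(\delta\mu^{1/p})$. Hence, by \eqref{eq:EL},
$$
 \|\wh F\|_r^r\leq\A^r(\|F\|_p^r-\mu)-c_1\delta_1^2+O(\delta\mu^{1/p}).
$$
Divide by $\A^r\|F\|_p^r$ and use $\log x\leq x-1$. For some $c_2>0$ this gives
$$
 r\log\frac{\|\wh F\|_r}{\A\|F\|_p}\leq-\mu-c_2\delta_1^2+O(\delta\mu^{1/p}).
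$$
Now $\delta\leq2\dist(F)\leq2\delta_1+2\mu^{1/p}$, so $\delta_1^2\geq\delta^2/8-\mu^{2/p}$. The error term is at most $c_2\delta^2/16+O(\mu^{2/p})$, and the lemma follows with $c=c_2/16$.
\end{proof}

\begin{proposition}\label{prop:real}
Let $\lambda>0$ be small, and let $F\in L^q(\R)$ vanish outside a set $S$ of finite measure. Then
$$
 \|\wh F\|_r^r\leq B_r^{-1}|S|^\lambda\exp\big(M(\lambda)+O(\lambda^{2/p})\big)\|F\|_q^r.
$$
\end{proposition}

\begin{proof}
We may assume that $F\neq0$ and, by dilation, that $|S|=1$. Put
$$
 Z=r\log\frac{\|\wh F\|_r}{\A\|F\|_q}.
$$
There is nothing to prove unless $Z\geq M(\lambda)$, and $M(\lambda)\geq-\lambda\log\log(1/\lambda)$ by \eqref{eq:M}. Since $\|F\|_p\leq\|F\|_q$, Theorem \ref{thm:christ} then gives $\dist(F)^2\ll\lambda\log\log(1/\lambda)\|F\|_p^2$. Also $\dist(F)>0$, because $F$ is not a Gaussian.

Choose a Gaussian $G$ with $\|F-G\|_p\leq2\dist(F)$, and multiply $F$ and $G$ by a common constant so that $\|G\|_p=1$. With $\delta$ and $\mu$ as in Lemma \ref{lem:tail}, we have $\mu^{1/p}\leq\delta\leq\lambda^{1/3}$. The function $|G|^p$ is a normal density, with mean $x_0$ and standard deviation $\sigma=1/(2R)$, say. Among sets of measure $1$, the interval centred at $x_0$ carries the most mass. Hence $\tau(R)\leq\mu$, and in particular $R\geq1$.

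Let $\varphi=|F|^p/\|F\|_p^p$ and $H=-\int\varphi\log\varphi$. Then $\|\varphi-|G|^p\|_1\ll\delta$. Jensen's inequality gives $\log\int\varphi^{q/p}\geq-(q/p-1)H$, that is,
\begin{equation}\label{eq:jensen}
 r\log\frac{\|F\|_p}{\|F\|_q}\leq\lambda H.
\end{equation}
To bound $H$, put $\psi=|G|^p+\lambda\1_S$. A second use of Jensen's inequality gives $\int\varphi\log(\psi/\varphi)\leq\log\int\psi\leq\lambda$. On $S$ we have
$$
 -\log\psi\leq\log(\sqrt{2\pi}\,\sigma)+W,\qquad
 W(x)=\min\Big(\frac{(x-x_0)^2}{2\sigma^2},\,\log\frac R\lambda\Big).
$$
Since $0\leq W\leq\log(R/\lambda)$ and $\int|G|^pW\leq1/2$, and since $\sqrt{2\pi e}\,\sigma=\kappa/R$, it follows that
\begin{equation}\label{eq:entropy}
 H\leq\log(\kappa/R)+\lambda+O\big(\delta\log(R/\lambda)\big).
\end{equation}
In particular $H\leq-\frac12\log R+O(1)$. By \eqref{eq:beckner} and \eqref{eq:jensen} we also have $H\geq Z/\lambda\geq-\log\log(1/\lambda)$. Therefore $R\leq1/\lambda$.

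With $c$ as in Lemma \ref{lem:tail}, the last two terms of \eqref{eq:entropy} thus contribute at most $c\delta^2+O(\lambda^2\log^2(1/\lambda))$ to $\lambda H$. Adding that lemma to \eqref{eq:jensen}, and using $2/p<2$, we obtain
\begin{equation}\label{eq:Z}
 Z\leq\lambda\log(\kappa/R)-\mu+O(\mu^{2/p}+\lambda^{2/p}).
\end{equation}
As $2/p>1$, the term $O(\mu^{2/p})$ is at most $\mu/4$. Together with $\mu\geq\tau(R)$, this gives
$$
 M(\lambda)\leq Z\leq\tfrac12M(2\lambda)-\mu/4+O(\lambda).
$$
By \eqref{eq:M} we have $\frac12M(2\lambda)=M(\lambda)+O(\lambda)$, so $\mu\ll\lambda$. Now \eqref{eq:Z} and $\mu\geq\tau(R)$ give $Z\leq M(\lambda)+O(\lambda^{2/p})$.
\end{proof}

\section{Comparison with the Fourier transform on \texorpdfstring{$\R$}{R}}\label{sec:comparison}

For $f:\Z\to\C$ and $t\in\Z$, define
$$
 \omega_f(t)=\int_\T|\wh f(\theta)|^r\,|1-e(t\theta)|^2\,d\theta.
$$
When this is small for some $t\neq0$, the inequalities on $\R$ apply to $f$.

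\begin{proposition}\label{prop:transfer}
For every $f:\Z\to\C$ and every integer $h\geq1$,
\begin{equation}\label{eq:transfer-p}
 \|\wh f\|_r^r\leq B_r^{-1}\|f\|_p^r+O(\omega_f(h)).
\end{equation}
If $|\supp f|\leq n$ and $\lambda>0$ is small, then also
\begin{equation}\label{eq:transfer-q}
 \|\wh f\|_r^r\leq B_r^{-1}\exp\big(\Psi_n(\lambda)+O(\lambda^{2/p})\big)\|f\|_q^r+O(\omega_f(h)).
\end{equation}
\end{proposition}

\begin{proof}
For $0\leq z<h$ put $f_z(y)=f(z+hy)$ and $F_z(x)=f_z(\lfloor x\rfloor)$. Then $\|F_z\|_s=\|f_z\|_s$ for all $s$, and $|\wh F_z(\xi)|=|\sinc\xi|\,|\wh f_z(\xi)|$. We have
$$
 \wh f\Big(\frac{\xi+k}h\Big)=\sum_{z=0}^{h-1}e(-zk/h)\,e(-z\xi/h)\wh f_z(\xi).
$$
The Hausdorff--Young inequality on $\Z/h\Z$ therefore gives
$$
 \Phi(\xi):=\frac1h\sum_{k=0}^{h-1}\Big|\wh f\Big(\frac{\xi+k}h\Big)\Big|^r
 \leq\Big(\sum_z|\wh f_z(\xi)|^p\Big)^{r/p}.
$$
Over $[-1/2,1/2]$, the integral of $\Phi(\xi)$ is $\|\wh f\|_r^r$ and that of $|1-e(\xi)|^2\Phi(\xi)$ is $\omega_f(h)$. On this interval $1\leq|\sinc\xi|^r+O(|1-e(\xi)|^2)$. Hence, by Minkowski's inequality,
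\begin{align*}
 \|\wh f\|_r^r&\leq\int_\R\Big(\sum_z|\wh F_z(\xi)|^p\Big)^{r/p}d\xi+O(\omega_f(h))\\
 &\leq\Big(\sum_z\|\wh F_z\|_r^p\Big)^{r/p}+O(\omega_f(h)).
\end{align*}
Applying \eqref{eq:beckner} to each $F_z$ gives \eqref{eq:transfer-p}. For \eqref{eq:transfer-q}, apply Proposition \ref{prop:real} instead. Since $p\lambda/r+p/q=1$, H\"older's inequality gives
$$
 \sum_z|\supp f_z|^{p\lambda/r}\|f_z\|_q^p\leq n^{p\lambda/r}\|f\|_q^p,
$$
which finishes the proof.
\end{proof}

To use \eqref{eq:transfer-q} we need $\omega_f(h)$ to be smaller than $\lambda^{2/p}$, whereas compactness only makes it $o(1)$. The next proposition closes this gap by an iteration over scales, similar to Campanato's iteration in regularity theory. Uniform convexity was used to produce approximate translation invariance in \cite{CC}. Put
$$
 \gamma=\min(r/2,2).
$$
We have $\gamma>2/p>1$, because $p>1$ and $r/2+2/r>2$.

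\begin{proposition}\label{prop:iteration}
There is $\eps_0>0$ with the following property. Let $\|f\|_p=1$ and $\|\wh f\|_r^r\geq B_r^{-1}-\Delta$, where $\Delta\geq0$. Suppose that $h,L\geq1$ and that $\omega_f(ih)\leq\eps_0$ for all integers $1\leq i\leq L$. Then
$$
 \omega_f(h)\ll L^{-1}+\Delta^\gamma.
$$
\end{proposition}

\begin{proof}
Write $\omega=\omega_f$. For $t\in\Z$ let $g=(f+f(\cdot-t))/2$, so that $|\wh g(\theta)|=|\cos\pi t\theta|\,|\wh f(\theta)|$. Then $\omega_g(h)\leq\omega(h)$. Since $|\cos x|^r\geq1-\frac r2\sin^2x$, applying \eqref{eq:transfer-p} to $g$ gives
$$
 B_r^{-1}-\Delta-\frac r8\,\omega(t)\leq\|\wh g\|_r^r\leq B_r^{-1}\|g\|_p^r+O(\omega(h)).
$$
As $\|g\|_p\leq1$, we deduce that $1-\|g\|_p^2\leq1-\|g\|_p^r\ll X$, where $X=\Delta+\omega(t)+\omega(h)$. By \eqref{eq:convex} and the Hausdorff--Young inequality,
$$
 \int_\T|\wh f|^r|1-e(t\theta)|^r\,d\theta\leq\|f-f(\cdot-t)\|_p^r\ll X^{r/2}.
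$$
It follows that
$$
 \int_\T|\wh f|^r|1-e(t\theta)|^4\,d\theta\ll X^\gamma.
$$
Indeed, for $r\leq4$ we use $|1-e(t\theta)|\leq2$, and for $r>4$ we use H\"older's inequality and $\|\wh f\|_r\leq1$. The identity $4|1-e(x)|^2=|1-e(2x)|^2+|1-e(x)|^4$ now yields
$$
 4\omega(t)\leq\omega(2t)+C\big(\Delta^\gamma+\omega(t)^\gamma+\omega(h)^\gamma\big)
$$
for some $C=C(r)$.

Choose $\eps_0$ so that $C\eps_0^{\gamma-1}\leq1$, and let $J=\lfloor\log_2L\rfloor$. For $t=h,2h,\ldots,2^{J-1}h$ we have $C\omega(t)^\gamma\leq\omega(t)$, and hence
$$
 3\omega(t)\leq\omega(2t)+C\Delta^\gamma+\omega(h).
$$
Iterating gives $\omega(h)\leq3^{-J}\eps_0+\frac12(C\Delta^\gamma+\omega(h))$, which proves the proposition.
\end{proof}

\section{A compactness argument}\label{sec:compactness}

Our aim is to find the progression required by Proposition \ref{prop:iteration}. We first locate a set of small doubling that carries part of $f$.

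\begin{lemma}\label{lem:inverse}
If $\|f\|_p=1$ and $\|\wh f\|_r\geq\A/2$, then there is a nonempty set $D\subset\Z$ such that $|D+D|\ll|D|$ and $|f|\asymp|D|^{-1/p}$ on $D$.
\end{lemma}

\begin{proof}
Split $f$ into the dyadic pieces appearing in \eqref{eq:lorentz}. The pieces of $\ell^p$ norm at most $\eps$ have a sum $f^\flat$ with $\|\wh{f^\flat}\|_r^r\ll\eps^{r-p}$. Fix $\eps=\eps(r)$ so that $\|\wh{f^\flat}\|_r\leq\A/4$. At most $\eps^{-p}$ pieces remain, so one of them, say $g$, has $\|\wh g\|_r\gg1$.

Let $S=\supp g$ and $N=|S|$. Then $|g|\asymp N^{-1/p}$ on $S$. The quantity $N^{1/s-1/r}\|\wh g\|_s$ is log-convex in $1/s$. It is $O(1)$ at $s=2$ and at $s=\infty$, and it is $\gg1$ at $s=r$. Hence it is $\gg1$ at $s=4$. Since $\|\wh g\|_4^4\ll N^{-4/p}E_2(S)$, we get $E_2(S)\gg N^3$. Now apply Theorem \ref{thm:additive}(a).
\end{proof}

The next lemma separates the part of a function that lives on the scale of a given set from the rest. Given $f$, a finite nonempty set $D$ and an integer $K\geq1$, call $E\subset\Z$ \emph{$K$-admissible} if $E$ is covered by $K$ translates of $D$ and $|f|\leq K|D|^{-1/p}$ on $E$.

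\begin{lemma}\label{lem:split}
Let $\|f_j\|_p=1$, and let $D_j\subset\Z$ be finite and nonempty. Along a subsequence there are decompositions $f_j=u_j+v_j$ with disjoint supports, and a number $\rho\in[0,1]$, with the following properties. Admissibility refers to $f_j$ and $D_j$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|u_j\|_p^p\to\rho$.
\item For each fixed $K$, $\|v_j\1_E\|_p\to0$ uniformly over $K$-admissible sets $E$.
\item For each $\eps>0$ there is $K$ such that, for all large $j$, some $K$-admissible set $E_j$ satisfies $\|u_j-f_j\1_{E_j}\|_p\leq\eps$.
\item $\|\wh f_j\|_r^r=\|\wh u_j\|_r^r+\|\wh v_j\|_r^r+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_j(K)$ be the maximum of $\|f_j\1_E\|_p^p$ over $K$-admissible sets, attained at $E_{j,K}$. Pass to a subsequence along which $\rho_j(K)\to\rho(K)$ for every $K$. The numbers $\rho(K)$ increase to a limit $\rho$. Let $K_j\to\infty$ so slowly that $\rho_j(K_j)$ and $\rho_j(2K_j)$ both tend to $\rho$, and put $u_j=f_j\1_{E_{j,K_j}}$. This gives (a).

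If $E$ is $K$-admissible and $K\leq K_j$, then $E\cup E_{j,K_j}$ is $2K_j$-admissible. Thus $\|v_j\1_E\|_p^p\leq\rho_j(2K_j)-\rho_j(K_j)$, which gives (b). Part (c) follows from
$$
 \|u_j-f_j\1_{E_{j,K}}\|_p^p=\rho_j(K_j)-\rho_j(K)+2\|v_j\1_{E_{j,K}}\|_p^p\longrightarrow\rho-\rho(K).
$$

By \eqref{eq:cross} and H\"older's inequality, (d) will follow from $\|\wh u_j\wh v_j\|_{r/2}\to0$. Write $D=D_j$, $N=|D|$ and $v=v_j$. By (c) and the triangle inequality, we may replace $u_j$ by a function $u$ supported on one translate of $D$, with $|u|\leq KN^{-1/p}$ and $K$ fixed. Then $\|u\|_s\leq KN^{1/s-1/p}$ for all $s$.

For a large integer $L$, write $v=v^++v^-+w$, where $v^+$ takes the values of modulus above $LN^{-1/p}$ and $v^-$ those below $L^{-1}N^{-1/p}$. Fix $1<a<p<b<2$ with $1/a+1/b=2/p$. Since $\|v\|_p\leq1$,
$$
 \|v^+\|_a\leq L^{1-p/a}N^{1/a-1/p},\qquad\|v^-\|_b\leq L^{p/b-1}N^{1/b-1/p}.
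$$
As $1/a'+1/b'=2/r$, the H\"older and Hausdorff--Young inequalities give
$$
 \|\wh u\,\wh{v^+}\|_{r/2}+\|\wh u\,\wh{v^-}\|_{r/2}
 \leq\|u\|_b\|v^+\|_a+\|u\|_a\|v^-\|_b\leq K\big(L^{1-p/a}+L^{p/b-1}\big).
$$
This tends to $0$ as $L\to\infty$, uniformly in $j$.

It remains to treat $w$ with $K$ and $L$ fixed. It has at most $L^pN$ nonzero values, so $\|w\|_s\ll N^{1/s-1/p}$ for all $s$. Let $g(x)=\sum_y\overline{u(y)}w(x+y)$, so that $|\wh g|=|\wh u\wh w|$. Then
$$
 \|\wh g\|_\infty\leq\|g\|_1\ll N^{2/r},\qquad\|\wh g\|_1\leq\|u\|_2\|w\|_2\ll N^{2/r-1}.
$$
The intersection of $\supp w$ with any translate of $D$ is $L$-admissible. So (b) and H\"older's inequality give $\|g\|_\infty=o(\|u\|_r)=o(N^{2/r-1})$. Hence
$$
 \|\wh g\|_2\leq\|g\|_1^{1/2}\|g\|_\infty^{1/2}=o(N^{2/r-1/2}).
$$
Interpolating between this and the bound in $L^1$ or $L^\infty$ gives $\|\wh g\|_{r/2}=o(1)$.
\end{proof}

A bounded function living on a set of small doubling has a long progression of almost periods.

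\begin{lemma}\label{lem:periods}
For $K\geq1$ and $\eps>0$ there is $c>0$ such that the following holds. Let $|D|=N\geq1/c$ and $|D+D|\leq KN$. Let $u$ be supported on $K$ translates of $D$, with $|u|\leq KN^{-1/p}$. Then there is an integer $h\geq1$ such that
$$
 \|(1-e(ih\,\cdot))\wh u\|_r\leq\eps\qquad\text{for all integers }1\leq i\leq N^c.
$$
\end{lemma}

\begin{proof}
We have $\|\wh u\|_\infty\ll_KN^{1/r}$ and $\|u\|_2^2\ll_KN^{2/r-1}$. For small $\beta>0$ let $Y=\{\theta:|\wh u(\theta)|\geq\beta N^{1/r}\}$. By Plancherel's theorem,
$$
 |Y|\ll_K\beta^{-2}N^{-1},\qquad\int_{\T\setminus Y}|\wh u|^r\ll_K\beta^{r-2}.
$$
The translates $u(\cdot-x)$ with $x\in D$ are all supported on a set $\Omega$ of size at most $K^2N$. The operator $g\mapsto\wh g\1_Y$ from $\ell^2(\Omega)$ to $L^2(Y)$ has squared Hilbert--Schmidt norm $|\Omega||Y|\ll_{K,\beta}1$. Only $O_{K,\beta}(1)$ of its singular values exceed $\beta/4$, so the image of the unit ball splits into $O_{K,\beta}(1)$ sets of diameter at most $\beta$.

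By the pigeonhole principle, there is $S\subset D$ with $|S|\gg_{K,\beta}N$ such that
$$
 \int_Y|1-e(t\theta)|^2|\wh u|^2\,d\theta\leq\beta^2\|u\|_2^2\qquad(t\in S-S).
$$
For these $t$ we obtain $\|(1-e(t\,\cdot))\wh u\|_r^r\ll_K\beta^2+\beta^{r-2}$. Choose $\beta$ so that this norm is at most $\eps/4$. Since $|1-e(x+y)|\leq|1-e(x)|+|1-e(y)|$, the norm is then at most $\eps$ for all $t\in4S-4S$.

We have $|S+S|\leq KN\ll_{K,\eps}|S|$, so Theorem \ref{thm:additive}(b) applies. The longest side of the resulting progression is an arithmetic progression in $2S-2S$ with at least $N^c+1$ terms. If $h\geq1$ is its common difference, then $ih\in4S-4S$ for $1\leq i\leq N^c$.
\end{proof}

\begin{proposition}\label{prop:flat}
Suppose that $\|f_j\|_p=1$, $\|f_j\|_\infty\to0$ and $\liminf\|\wh f_j\|_r\geq\A$. Then $\|\wh f_j\|_r\to\A$. Moreover, along a subsequence there are nonempty sets $D_j$ and integers $h_j\geq1$ such that $|f_j|\asymp|D_j|^{-1/p}$ on $D_j$ and
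$$
 \omega_{f_j}(h_j)\ll|D_j|^{-c}+\max\big(B_r^{-1}-\|\wh f_j\|_r^r,\,0\big)^\gamma.
$$
Here $c>0$ may depend on the sequence, but not on $j$.
\end{proposition}

\begin{proof}
Let $\A_*$ be the larger of $\A$ and
$$
 \lim_{\eps\to0}\ \sup\{\|\wh f\|_r:\|f\|_p=1,\ \|f\|_\infty\leq\eps\}.
$$
If $\|w_j\|_p\leq1$ and $\|w_j\|_\infty\to0$, then
\begin{equation}\label{eq:Astar}
 \|\wh w_j\|_r\leq\A_*\|w_j\|_p+o(1).
\end{equation}

Consider first any sequence with $\|f_j\|_p=1$, $\|f_j\|_\infty\to0$ and $\|\wh f_j\|_r\to\A_*$. Take $D_j$ from Lemma \ref{lem:inverse}, noting that $|D_j|\to\infty$, and apply Lemma \ref{lem:split}. The set $D_j$ is $O(1)$-admissible and $\|f_j\1_{D_j}\|_p\gg1$, so part (b) gives $\rho>0$. Part (d) and \eqref{eq:Astar} give
$$
 1\leq\rho^{r-1}+(1-\rho)^{r-1}.
$$
Since $r>2$, this forces $\rho=1$.

Now fix $\eps>0$. By part (c), there is $K$ such that $\|f_j-f_j\1_{E_j}\|_p\leq\eps$ for large $j$, with $E_j$ a $K$-admissible set. Apply Lemma \ref{lem:periods} to $f_j\1_{E_j}$. We obtain $c>0$ and $h_j\geq1$ such that, for large $j$,
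\begin{equation}\label{eq:weak}
 \omega_{f_j}(ih_j)\leq\|(1-e(ih_j\,\cdot))\wh f_j\|_r^2\leq9\eps^2\qquad(1\leq i\leq|D_j|^c).
\end{equation}
The first inequality here is H\"older's inequality together with $\|\wh f_j\|_r\leq1$.

If $\A_*>\A$, then a sequence of this kind exists by definition. For it, \eqref{eq:transfer-p} and \eqref{eq:weak} give $\A_*^r\leq\A^r+O(\eps^2)$ for every $\eps>0$, which is absurd. Thus $\A_*=\A$. The sequence in the statement therefore satisfies $\|\wh f_j\|_r\to\A_*$, so \eqref{eq:weak} holds for it. Take $9\eps^2=\eps_0$ and apply Proposition \ref{prop:iteration}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
If the theorem fails, there are $f_j$ with $\|f_j\|_p=1$ and $\|\wh f_j\|_r>\A+j\|f_j\|_\infty^{1/j}$. Since $\|\wh f_j\|_r\leq1$, we have $\|f_j\|_\infty\to0$. Along a subsequence, Proposition \ref{prop:flat} and \eqref{eq:transfer-p} give
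$$
 \|\wh f_j\|_r\leq\A+O(|D_j|^{-c})\leq\A+O(\|f_j\|_\infty^{cp})
$$
with $c>0$ fixed. This is a contradiction for large $j$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Throughout this section, $\ell=\log n$.

\subsection{Proof of Theorem \ref{thm:main}\textup{(i)}}

Let $K$ be large in terms of $r$, and let $\lambda=\lambda_r(n)-K\ell^{-1-2/p}$. Suppose that, for a sequence of $n\to\infty$, there are $f=f_n$ with $|\supp f|\leq n$, $\|f\|_p=1$ and $\|\wh f\|_r>\|f\|_q$. We pass to subsequences freely. We have $q\to p$ and $n^{-\lambda/r}\to\A$. By \eqref{eq:holder} and Lemma \ref{lem:M},
\begin{equation}\label{eq:deficit}
 \|\wh f\|_r^r>\|f\|_q^r\geq n^{-\lambda_r(n)}=B_r^{-1}e^{M(\lambda_r(n))}
 \geq B_r^{-1}-O\Big(\frac{\log\log\ell}\ell\Big).
\end{equation}

We first show that $\|f\|_\infty\to0$. Apply Lemma \ref{lem:split} with $D=\{0\}$, so that the admissible sets are simply the sets of bounded size. Write $f=u+v$ for the resulting decomposition and put $y=\A^p(1-\rho)$. Part (b) gives $\|v\|_\infty\to0$. By part (d), and by \eqref{eq:Astar} with $\A_*=\A$,
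$$
 \|\wh f\|_r^r\leq\rho^{r-1}+y^{r-1}+o(1).
$$
By part (c), $u$ is arbitrarily close in $\ell^p$, and hence in $\ell^q$, to a function with boundedly many nonzero values. Therefore $\|u\|_q^q\to\rho$. By \eqref{eq:holder} we have $\|v\|_q^q\geq y-o(1)$, and so
$$
 \|f\|_q^r\geq(\rho+y)^{r-1}-o(1).
$$
Thus $(\rho+y)^{r-1}\leq\rho^{r-1}+y^{r-1}$, which forces $\rho=0$ or $\rho=1$. If $\rho=1$, then $\|\wh f\|_r>\|f\|_q\to1$, contrary to Lemma \ref{lem:point}. Hence $\rho=0$ and $\|f\|_\infty\to0$.

By \eqref{eq:deficit}, Proposition \ref{prop:flat} now applies. It shows that $\|\wh f\|_r\to\A$, and it provides a set $D$ and an integer $h$. We claim that $|D|>\sqrt n$ for large $n$. If not, we may assume that $|D|\leq\sqrt n$ and $\|f\1_D\|_p^p\to\beta>0$. Applying \eqref{eq:holder} on $D$ and on its complement gives
$$
 \liminf\|f\|_q^q\geq\A^{p/2}\beta+\A^p(1-\beta)>\A^p.
$$
This contradicts $\|f\|_q<\|\wh f\|_r\to\A$, and proves the claim. Since $\gamma>2/p$, Proposition \ref{prop:flat} and \eqref{eq:deficit} yield
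$$
 \omega_f(h)\ll n^{-c/2}+\Big(\frac{\log\log\ell}\ell\Big)^\gamma=o(\ell^{-2/p}).
$$

Finally, Lemma \ref{lem:M} gives $\Psi_n(\lambda)\leq\log B_r-\frac12K\ell^{-2/p}$. As $\|f\|_q\gg1$, we deduce from \eqref{eq:transfer-q} that
$$
 1<\frac{\|\wh f\|_r^r}{\|f\|_q^r}\leq\exp\Big(\big(-\tfrac12K+O(1)\big)\ell^{-2/p}\Big)+o(\ell^{-2/p}).
$$
The constant $O(1)$ depends only on $r$, so this is impossible when $K$ is large. \qed

\subsection{Proof of Theorem \ref{thm:main}\textup{(ii)}}\label{sec:lower}

The example is a truncated Gaussian, as in \cite{Sh,SS}, now with the optimal width. Let $\lambda=\lambda_r(n)+K\ell^{-1-2/p}$, $R=R_\lambda$ and $\sigma=n/(2R)$. Let $G>0$ be such that $G^p$ is the normal density with mean $n/2$ and standard deviation $\sigma$. Put
$$
 F_0=G\1_{[0,n)},\qquad f(x)=\int_x^{x+1}F_0\quad(x\in\Z),\qquad F(x)=f(\lfloor x\rfloor).
$$
On each interval $[x,x+1)\subset[0,n)$ with $x\in\Z$ we have $|F-F_0|\leq\int_x^{x+1}|G'|$. Hence
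\begin{equation}\label{eq:step}
 \|F-F_0\|_p\leq\|G'\|_p\ll1/\sigma.
\end{equation}
Since $\sum_{k\in\Z}|\sinc(\xi+k)|^r\leq\sum_{k\in\Z}\sinc^2(\xi+k)=1$, we have $\|\wh f\|_r\geq\|\wh F\|_r$. By \eqref{eq:taylor} and \eqref{eq:EL} we have $\|\wh F_0\|_r^r\geq\A^r(1-r\tau(R))$. As $\tau(R)\leq\lambda$, these facts give
$$
 r\log\|\wh f\|_r\geq-\log B_r-r\tau(R)-O(\lambda^2).
$$

For the other norm, Jensen's inequality and a direct computation give
\begin{equation}\label{eq:qnorm}
 \|f\|_q^q\leq\|F_0\|_q^q=(\sqrt{2\pi}\,\sigma)^{1-q/p}\sqrt{p/q}\,\Big(1-\tau\big(R\sqrt{q/p}\big)\Big).
\end{equation}
Here $p/q=1-p\lambda/r$ and $r/q=r-1-\lambda$. By the equation defining $R_\lambda$,
$$
 \tau\big(R\sqrt{q/p}\big)=\tau(R)+O(\lambda Re^{-R^2/2})=\tau(R)+O(\lambda^2).
$$
Taking logarithms in \eqref{eq:qnorm}, we find that
$$
 r\log\|f\|_q\leq-\lambda\log(\sqrt{2\pi e}\,\sigma)-(r-1)\tau(R)+O(\lambda^2).
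$$
Since $\sqrt{2\pi e}\,\sigma=\kappa n/R$, the two estimates and Lemma \ref{lem:M} give
$$
 r\log\frac{\|\wh f\|_r}{\|f\|_q}\geq\Psi_n(\lambda)-\log B_r-O(\lambda^2)
 \geq\tfrac12K\ell^{-2/p}-O(\ell^{-2})>0.
$$
This proves (ii). The formula for $Q_r(n)$ follows from (i) and (ii), because $\|f\|_q$ is nonincreasing in $q$. \qed

\subsection{Proof of Corollary \ref{cor:energy}}

We have $t_{m,n}=2m/Q_{2m}(n)$ by \cite[Proposition 21]{DGIM}, in the form given in \cite[Proposition 5.1]{SS}. Theorem \ref{thm:main} therefore gives
$$
 t_{m,n}=2m-1-\lambda_{2m}(n)+O(\ell^{-3+1/m}).
$$
The error term changes the left side of \eqref{eq:expansion} by $O(\ell^{-1+1/m})$, which is absorbed by the error term there. \qed

\subsection{Proof of Corollary \ref{cor:gowers}}

By \cite[Proposition 2]{BCK}, $s_{k,n}$ is the smallest $t$ such that $\|f\|_{U^k}\leq\|f\|_{2^k/t}$ for all nonnegative $f$ supported on $\{0,\ldots,n-1\}$. Put $\ell_*=\ell-\frac12\log\log\ell$. We must show that
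\begin{equation}\label{eq:gowers}
 s_{k,n}=k+1-\frac{\log\Gamma_k}{\ell_*}+O(\ell^{-2}).
\end{equation}

For the lower bound, let $p_k=2^k/(k+1)$. Eisner and Tao \cite[Theorem 1.12]{ET} proved that $\|F\|_{U^k(\R)}^{2^k}\leq\Gamma_k^{-1}\|F\|_{p_k}^{2^k}$, with equality for Gaussians. Repeat the construction of Section \ref{sec:lower} with $p_k$ in place of $p$ and with $R=\sqrt{2p_k\log\ell}$. Then $\log\sigma=\ell_*+O(1)$ and $\tau(R)\leq\ell^{-p_k}$, so \eqref{eq:step} gives $\|F-G\|_{p_k}\ll1/\ell$.

Split each variable in the integral defining $\|F\|_{U^k(\R)}^{2^k}$ into its integer and fractional parts. This writes the integral as an average of Gowers inner products of translates of $f$. By the Gowers--Cauchy--Schwarz inequality and the triangle inequality,
$$
 \|f\|_{U^k}^{2^k}\geq\|F\|_{U^k(\R)}^{2^k}\geq\Gamma_k^{-1}-O(1/\ell).
$$
For $q=2^k/s_{k,n}\geq p_k$, formula \eqref{eq:qnorm} gives $\|f\|_q^{2^k}\leq\sigma^{s_{k,n}-k-1}$. Hence $(k+1-s_{k,n})\log\sigma\leq\log\Gamma_k+O(1/\ell)$, which is the lower bound in \eqref{eq:gowers}.

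For the upper bound we need to vary $r$ slightly. If $r_0>2$ is fixed and $r=r_0+O(1/\ell)$, then
\begin{equation}\label{eq:uniform}
 1-\frac1r-\frac1{Q_r(N)}\geq\frac{\log B_{r_0}}{r_0\ell_*}-O(\ell^{-2})\qquad(N=n,\,2n).
\end{equation}
For $r=r_0$ this follows from Theorem \ref{thm:main} and \eqref{eq:expansion}. For other $r$, fix the support and apply the Riesz--Thorin theorem between $(Q_{r_0}(N),r_0)$ and one of the pairs $(q,r)=(1,\infty)$ or $(2,2)$. The quantity $1-1/r-1/q$ vanishes at these two pairs, so interpolation multiplies it by $1-O(1/\ell)$.

We now use induction on $k$, following the scheme of \cite{ET,BCK}. The case $k=2$ is Corollary \ref{cor:energy}, since $s_{2,n}=t_{2,n}$ and $\Gamma_2=C_2$. Assume \eqref{eq:gowers} for some $k\geq2$. Put $t=s_{k,n}$, $a_0=2+2/k$ and $b_0=k+1$. For a large constant $K$, let
$$
 \alpha=\frac{\log B_{a_0}}{a_0\ell_*}-\frac K{\ell^2},\qquad
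 \beta=\frac{\log B_{b_0}}{b_0\ell_*}-\frac K{\ell^2},
$$
and define $a,b,w$ by
$$
 \frac1b=\frac1t-\beta,\qquad\frac2a=1-\frac1b,\qquad\frac1w=1-\frac1a-\alpha.
$$
For large $n$ we have $a=a_0+O(1/\ell)$ and $b=b_0+O(1/\ell)$, with constants independent of $K$. So \eqref{eq:uniform} gives $w\leq Q_a(n)$ and $t'\leq Q_b(2n)$.

Let $f\geq0$ be supported on $\{0,\ldots,n-1\}$. Put $g=f^{2^k/t}$ and $\phi(h)=\sum_xg(x)g(x+h)$. For any $\psi$ supported on $(-n,n)$,
$$
 \Big|\sum_h\phi(h)\overline{\psi(h)}\Big|=\Big|\int_\T|\wh g|^2\,\overline{\wh\psi}\Big|
 \leq\|\wh g\|_a^2\|\wh\psi\|_b\leq\|g\|_w^2\|\psi\|_{t'}.
$$
By duality $\|\phi\|_t\leq\|g\|_w^2$, and therefore
$$
 \|f\|_{U^{k+1}}^{2^{k+1}}=\sum_h\|f\,f(\cdot+h)\|_{U^k}^{2^k}\leq\sum_h\phi(h)^t
 \leq\|g\|_w^{2t}=\|f\|_{2^kw/t}^{2^{k+1}}.
$$
It follows that
$$
 s_{k+1,n}\leq\frac{2t}w=t+1-t(\beta+2\alpha)
 =k+2-\frac{\log\big(\Gamma_kB_{b_0}B_{a_0}^k\big)}{\ell_*}+O(\ell^{-2}).
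$$
Finally,
$$
 B_{b_0}=\frac{k^{k/2}}{(k+1)^{(k-1)/2}},\qquad
 B_{a_0}^k=\frac{(k+2)^{(k+2)/2}}{2(k+1)k^{k/2}},
$$
so $\Gamma_kB_{b_0}B_{a_0}^k=\Gamma_{k+1}$. This completes the induction. \qed

\end{document}
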